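\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\def\Sym{\mathfrak{S}}
\def\Alt{\mathfrak{A}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bw{\mathbf{w}}
\def\we{\widetilde{e}}
\def\he{\widehat{e}}
\newcommand\HH{\mathscr{H}}
\newcommand\HA{\mathscr{A}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cha{char}
\DeclareMathOperator\st{st}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

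\title[Mullineux symbols and self-extensions]
{Mullineux symbols and self-extensions for alternating groups and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e\geq 3$. We determine all self-extensions of the simple modules of the alternating Hecke algebra at a primitive $e$th root of unity in characteristic zero. The module labelled by $\lam$ has one exactly when the Mullineux symbols of $\lam$ and of its Mullineux conjugate differ in a single entry, by one, in a column whose rim length is divisible by $e$. These modules are counted by the partitions of $n$ into distinct odd parts, exactly one of which is divisible by $e$. For alternating groups in odd characteristic the same condition is necessary, and it is sufficient whenever the module has the dimension of its characteristic zero counterpart. We also prove the analogue of the Kleshchev--Martin conjecture for the Hecke algebras of type $G(r,m,n)$ with distinct cyclotomic parameters, $q\neq-1$ and $q^m\neq 1$, in every characteristic not dividing $m$. This includes type $D_n$.
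\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed field with $\cha F\neq 2$, let $q\in F^\times$, and let $e$ be the least positive integer with $1+q+\cdots+q^{e-1}=0$. Assume that $3\leq e<\infty$ and $n\geq 2$. The Iwahori--Hecke algebra $\HH_n$ of $\Sym_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_k-q)(T_k+1)=0$. Its simple modules $D^\lam$ are labelled by the $e$-regular partitions of $n$. Kleshchev and Martin conjectured, for $q=1$, that
\begin{equation}\label{KM}
\Ext^1_{\HH_n}(D^\lam,D^\lam)=0\qquad\text{for every }\lam .
\end{equation}
Special cases were obtained by Kleshchev and Sheth \cite{KS} and by Geranios, Kleshchev and Morotti \cite{GKM}. The conjecture was recently proved by Boehmler and Marczinzik (see the account in \cite{BSW}). Brundan, Savage and Webster \cite{BSW} then proved it for all cyclotomic quiver Hecke algebras of type $A^{(1)}_{e-1}$, $e\geq3$, whose highest weight is a sum of distinct fundamental weights. In particular (\ref{KM}) holds for all $q$ as above.

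For the alternating groups $\Alt_n$ the corresponding statement is false. The trivial module of $\Alt_3$ in characteristic $3$ has a non-split self-extension, and so does the $3$-dimensional module of $\Alt_5$ in characteristic $5$. The problem is therefore to say which simple modules have one. It makes sense for every $q$. Let $\#$ be the involution $T_k\mapsto q-1-T_k$ of $\HH_n$. Its fixed subalgebra $\HA_n$ is the alternating Hecke algebra of Mitsuhashi \cite{Mi}, and $\HA_n=F\Alt_n$ when $q=1$. We have $(D^\lam)^\#\cong D^{\lam^M}$, where $M$ is the Mullineux involution (\cite{FK}, \cite{BO}, \cite{Br}). If $\lam\neq\lam^M$, then $D^\lam$ restricts to a simple $\HA_n$-module $E^\lam$, and
$$
\Ext^1_{\HA_n}(E^\lam,E^\lam)\cong\Ext^1_{\HH_n}(D^\lam,D^\lam)\oplus\Ext^1_{\HH_n}(D^\lam,D^{\lam^M}).
$$
The proofs of (\ref{KM}) detect an extension through the action of the centre. They give no information on the second summand, since the centre acts by scalars on a non-split extension of two non-isomorphic simple modules. We know of no earlier criterion for this summand that applies to arbitrary blocks.

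Our answer is given in terms of the Mullineux symbol \cite{Mu}. Remove $e$-rims from $\lam$ one after another. Let $a_k$ be the number of nodes in the $k$th rim, and $r_k$ the number of rows of the partition from which it is removed. Put $\epsilon_k=0$ if $e\mid a_k$, and $\epsilon_k=1$ otherwise. The symbol of $\lam$ has columns $(a_k,r_k)$, and that of $\lam^M$ has columns $(a_k,r_k^*)$, where $r_k^*=a_k-r_k+\epsilon_k$. We call $\lam$ \emph{almost self-Mullineux} if there is an index $t$ such that
\begin{equation}\label{almost}
e\mid a_t,\qquad |r_t-r_t^*|=1,\qquad r_k=r_k^*\ \text{ for all }k\neq t .
\end{equation}

We prove that a simple $\HA_n$-module with a non-split self-extension must be $E^\lam$ for an almost self-Mullineux $\lam$. In particular there are none when $e$ is even. In characteristic zero we prove that each such $E^\lam$ has a one-dimensional space of self-extensions, which settles the problem in that case. In positive characteristic we prove existence only when $D^\lam$ has the same dimension as the simple module $D^\lam_\C$ of the complex Hecke algebra at a primitive $e$th root of unity. Thus for the alternating groups our classification is complete in every block where James's conjecture holds, while in the other blocks we obtain only a necessary condition in general.

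The method also applies to other fixed subalgebras. We use it to show that the Hecke algebra of type $G(r,m,n)$ has no self-extensions of simple modules when its cyclotomic parameters are distinct, $q\neq-1$ and $q^m\neq1$. In both applications a simple module is compared with its twist by a symmetry of the quiver. We restrict as far as possible along a whole orbit of vertices, so that the two restrictions are again twists of each other. A non-split extension can then originate only at an orbit that contains an edge. For $\HA_n$ there is at most one such orbit, and we follow its effect through the crystal using the residue symbols of Bessenrodt and Olsson \cite{BO}.

\medskip

The paper is arranged as follows. Section 2 collects the known results that we use. In Section 3 we study restriction along a set of vertices and its effect on extensions (Proposition \ref{reduction}). In Section 4 we compute the extensions needed in type $A_2$ and obtain a recursion for twisted self-extensions (Proposition \ref{recursion}). In Section 5 we show that almost self-Mullineux partitions obey the same recursion (Proposition \ref{comb}). Section 6 contains the main results, Theorems \ref{mainA} and \ref{mainB}, and the enumeration in Corollary \ref{count}.

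\section{Preliminaries}

In Sections 2--4, $F$ is an algebraically closed field of any characteristic. We fix a quiver with vertex set $I$, with no loops and with at most one arrow between any two vertices. For $J\subseteq I$ put $Q_J^+=\bigoplus_{j\in J}\N\alpha_j$, ordered componentwise. For $\beta\in Q_I^+$ of height $n$, let $I^\beta$ be the set of words $\bi=i_1\cdots i_n$ with $\sum_k\alpha_{i_k}=\beta$. Let $Q_{ij}(u,v)$ be $0$ if $i=j$, $v-u$ if $i\to j$, $u-v$ if $j\to i$, and $1$ otherwise.

The {\bf quiver Hecke algebra} $R_\beta$ (\cite{KL}, \cite{Rou}) is generated by orthogonal idempotents $1_\bi$ $(\bi\in I^\beta)$ with sum $1$, elements $y_1,\dots,y_n$ which commute with each other and with the $1_\bi$, and elements $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
\begin{gather*}
\psi_k1_\bi=1_{s_k\bi}\psi_k,\qquad \psi_ky_l=y_l\psi_k\ \ (l\neq k,k+1),\qquad \psi_k\psi_l=\psi_l\psi_k\ \ (|k-l|>1),\\
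(\psi_ky_{k+1}-y_k\psi_k)1_\bi=(y_{k+1}\psi_k-\psi_ky_k)1_\bi=\delta_{i_k,i_{k+1}}1_\bi,\qquad
\psi_k^21_\bi=Q_{i_ki_{k+1}}(y_k,y_{k+1})1_\bi,\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_\bi=\delta_{i_k,i_{k+2}}
\frac{Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})-Q_{i_ki_{k+1}}(y_k,y_{k+1})}{y_{k+2}-y_k}1_\bi .
\end{gather*}
It is graded with $\deg y_k=2$, and with $\deg\psi_k1_\bi$ equal to $-2$, $1$ or $0$ according as $i_k,i_{k+1}$ are equal, adjacent or neither.

We work with finite dimensional graded modules, and $M\langle d\rangle$ denotes $M$ with all degrees raised by $d$. An $R_\beta$-module $M$ is said to have \emph{weight} $\beta$, and $\bi$ is a \emph{word of} $M$ if $1_\bi M\neq0$. The ungraded extension group decomposes as $\Ext^1(M,N)=\bigoplus_d\Ext^1(M,N)_d$, where the $d$th summand classifies graded extensions $0\to N\langle d\rangle\to E\to M\to0$. For modules of different weights, $\Hom$ and $\Ext^1$ are zero by convention. We write $M\circ N$ for the induction product, and $\res_\gamma M$ for the restriction of an $R_\beta$-module to $R_{\beta-\gamma}\otimes R_\gamma$.

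We use the following standard facts from \cite[\S\S2--3]{KL} and \cite{Rou}.
\begin{enumerate}
\item[(K1)] For any choice of reduced expressions, the elements $\psi_wy_1^{c_1}\cdots y_n^{c_n}1_\bi$ form a basis of $R_\beta$, and $R_\beta$ is Noetherian. Both statements also hold over $\Z$.
\item[(K2)] Simple modules are defined over the prime field and are determined, up to shift, by their formal characters. Their number is the dimension of the $\beta$-weight space of $U(\mathfrak n)$, where $\mathfrak n$ is the positive part of the Kac--Moody algebra of the quiver. There is a duality which commutes with restriction, and each simple module has a unique self-dual shift. \emph{We always take simple modules to be self-dual.} Then $\Ext^1(D,D')_d\cong\Ext^1(D',D)_d$ for simple $D,D'$.
\item[(K3)] Induction is exact and left adjoint to restriction. The formal character of $M\circ N$ is the shuffle product of those of $M$ and $N$.
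\item[(K4)] The algebra $R_{a\alpha_i}$ has one simple module $L(i^a)$, of dimension $a!$. Its restriction to the first, or to the last, $a-1$ strands has head $L(i^{a-1})\langle1-a\rangle$ and socle $L(i^{a-1})\langle a-1\rangle$.
\end{enumerate}

In characteristic zero the indecomposable projective modules correspond to the canonical basis. We need this in the following form.

\begin{lem}\text{(\cite{VV})}\label{positive}
Suppose $\cha F=0$. If $M$ has simple head $D$, then every composition factor of the radical of $M$ is of the form $Z\langle d\rangle$ with $Z$ simple and $d\geq1$. In particular $\Ext^1(D,D')_d=0$ for all simple $D,D'$ and all $d\leq0$.
\end{lem}

For a finite subset $\Lam\subseteq I$, let $R^\Lam_\beta$ be the quotient of $R_\beta$ by the relations $y_11_\bi=0$ for $i_1\in\Lam$ and $1_\bi=0$ for $i_1\notin\Lam$.

\begin{thm}\text{(\cite[Main Theorem]{BSW})}\label{BSW}
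If the quiver is an oriented cycle of length $e\geq3$, then $\Ext^1_{R_\beta^\Lam}(D,D)=0$ for every simple $R^\Lam_\beta$-module $D$.
\end{thm}

\begin{dfn}
A \emph{symmetry} is a permutation $\sigma$ of $I$, of finite order, which is an isomorphism from the quiver to itself or to its opposite. In the first case it gives an isomorphism $R_\beta\to R_{\sigma\beta}$ with $1_\bi\mapsto1_{\sigma\bi}$, $y_k\mapsto y_k$, $\psi_k\mapsto\psi_k$. In the second case we take $1_\bi\mapsto1_{\sigma\bi}$, $y_k\mapsto-y_k$, $\psi_k\mapsto-\psi_k$. We write $M^\sigma$ for the module obtained by transporting $M$ along this isomorphism.
\end{dfn}

The passage to fixed subalgebras is ordinary Clifford theory.

\begin{lem}\label{clifford}
Let $\xi\in F$ be a primitive $m$th root of unity. Let $A$ be a finite dimensional algebra with an automorphism $\sigma$ such that $\sigma^m=1$ and $\sigma(u)=\xi u$ for some unit $u$. Put $A_0=A^\sigma$. Then simple $A$-modules are semisimple over $A_0$, and every simple $A_0$-module is a summand of one of them. For every $A$-module $D$ and every $c\geq0$,
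$$
\Ext^c_{A_0}(D,D)\cong\bigoplus_{k=0}^{m-1}\Ext^c_A(D^{\sigma^k},D).
$$
\end{lem}

\begin{proof}
We have $A=\bigoplus_{k=0}^{m-1}u^kA_0$, and $u$ normalizes $A_0$. If $S$ is a simple $A_0$-submodule of a simple $A$-module $D$, then $D=\sum_ku^kS$ is semisimple. Any simple $A_0$-module $S$ embeds in each simple quotient of $A\otimes_{A_0}S$. Finally, $a\otimes v\mapsto(\sigma^k(a)v)_k$ is an isomorphism $A\otimes_{A_0}D\to\bigoplus_kD^{\sigma^k}$, because the matrix $(\xi^{kl})$ is invertible. The formula now follows by adjunction.
\end{proof}

\section{Restriction along a set of vertices}

In this section $J$ is a subset of $I$. A module is \emph{$J$-reduced} if none of its words ends in a letter of $J$. For $|J|=1$ the next lemma goes back to Grojnowski and Vazirani \cite{GV}. Lin and Hu \cite[\S4]{LH} treat a pair of antipodal vertices of an even cycle, and the general statement belongs to the theory of cuspidal decompositions \cite{TW}. We include the short proof.

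\begin{lem}\label{decomp}
Let $D$ be a simple module. There is a unique pair $(N,L)$ of simple modules such that $N$ is $J$-reduced, $L$ has weight $\gamma\in Q_J^+$, and $D$ is a quotient of $N\circ L$. Moreover:

1) if $\gamma'\in Q_J^+$ and $\res_{\gamma'}(N\circ L)\neq0$, then $\gamma'\leq\gamma$;

2) $N\circ L$ has simple head $D$, and $\res_\gamma(N\circ L)\cong\res_\gamma D\cong N\boxtimes L$.
\end{lem}

\begin{proof}
Choose $\gamma\in Q_J^+$ of maximal height with $\res_\gamma D\neq0$. Up to shift, $\res_\gamma D$ has a simple submodule $N\boxtimes L$. Then $N$ is $J$-reduced by maximality, and $D$ is a quotient of a shift of $N\circ L$ by adjunction.

Now take any pair $(N,L)$ with these properties, and shuffle a word of $N$ with a word of $L$. A terminal segment of the result whose letters all lie in $J$ cannot contain the last letter of the word of $N$. It is therefore a terminal segment of the word of $L$. This proves 1) and shows that $\res_\gamma(N\circ L)\cong N\boxtimes L$. This simple module generates $N\circ L$, so $\res_\gamma$ kills every proper submodule. Hence the head is simple and has the same image under $\res_\gamma$. No shift occurs, since $\res_\gamma D$ is self-dual. Finally, 1) and 2) show that $D$ determines $\gamma$, $N$ and $L$.
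\end{proof}

We call $(N,L)$ the \emph{$J$-decomposition} of $D$. For $J=\{i\}$ it is $(\he_iD,L(i^a))$, where $a=\eps_i(D)$ is the greatest number of letters $i$ at the end of a word of $D$, and $\he_iD=\we_i^{\,a}D$ in the usual crystal notation. Thus $\he_iD$ and $\eps_i(D)$ determine $D$.

\begin{lem}\label{compatible}
Let $D$ have $J$-decomposition $(N,L)$ and let $i\in J$. Then $\eps_i(D)=\eps_i(L)$, and $\he_iD$ has $J$-decomposition $(N,\he_iL)$.
\end{lem}

\begin{proof}
The shuffle argument above gives $\eps_i(D)\leq\eps_i(L)$, and Lemma \ref{decomp} 2) gives the reverse inequality. Let $a$ be the common value. Then $D$ is a quotient of $N\circ\he_iL\circ L(i^a)$. Adjunction yields a non-zero map $(N\circ\he_iL)\boxtimes L(i^a)\to\he_iD\boxtimes L(i^a)$. So $\he_iD$ is a quotient of $N\circ\he_iL$.
\end{proof}

Restriction by a maximal divided power is used in \cite{GKM} to reduce self-extensions to smaller rank. The following proposition does this for a set of vertices and for two different modules.

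\begin{prop}\label{reduction}
Let $D,D'$ be simple modules of the same weight, with $J$-decompositions $(N,L)$ and $(N',L')$. Suppose that the weights $\gamma,\gamma'$ of $L,L'$ have the same height. Then there is a degree preserving injection
$$
\Ext^1(D,D')\hookrightarrow\bigl(\Ext^1(N,N')\otimes\Hom(L,L')\bigr)\oplus\bigl(\Hom(N,N')\otimes\Ext^1(L,L')\bigr).
$$
If $\cha F=0$, it is bijective in degree $1$.
\end{prop}

\begin{proof}
Let $K$ be the radical of $N\circ L$. Either $\gamma=\gamma'$, or the two weights are incomparable. In both cases $\res_{\gamma'}K=0$ by Lemma \ref{decomp}. Since $\res_{\gamma'}D'\neq0$, we get $\Hom(K,D')=0$ and an exact sequence
$$
0\to\Ext^1(D,D')\to\Ext^1(N\circ L,D')\to\Ext^1(K,D').
$$
By (K3) the middle term is $\Ext^1(N\boxtimes L,\res_\gamma D')$. If $\gamma\neq\gamma'$, then $\res_\gamma D'=0$, and both sides of the asserted injection vanish. If $\gamma=\gamma'$, then $\res_\gamma D'\cong N'\boxtimes L'$, and the K\"unneth formula identifies the middle term with the asserted target.

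Suppose $\cha F=0$. By Lemma \ref{positive} the composition factors of $K$ are modules $Z\langle d\rangle$ with $d\geq1$, and $\Ext^1(Z\langle d\rangle,D')_1=\Ext^1(Z,D')_{1-d}=0$. Hence $\Ext^1(K,D')_1=0$.
\end{proof}

\begin{lem}\label{cyclotomic}
If $D,D'$ are non-isomorphic simple $R^\Lam_\beta$-modules, then $\Ext^1_{R_\beta^\Lam}(D,D')=\Ext^1(D,D')$.
\end{lem}

\begin{proof}
Let $0\to D'\to E\to D\to0$ be an extension of $R_\beta$-modules. We check the cyclotomic relations on $E$. Let $f_i$ be the sum of the $1_\bi$ with $i_1=i$. If $i\notin\Lam$, then $f_iE=0$.

If $i\in\Lam$, then $y_1$ acts on $f_iE$ through an $R_{\beta-\alpha_i}$-homomorphism $f_iD\to f_iD'$. No word $\bi$ of $D$ or $D'$ begins with $ii$. Indeed, on that word space $y_1=0$ would give $\psi_1y_2=1$, while $y_2$ is nilpotent. Apply Lemma \ref{decomp} for $J=\{i\}$ with left and right interchanged. It shows that $f_iD$ is either zero, or a simple module which determines $D$, and likewise for $D'$. As $D\not\cong D'$, the homomorphism is zero.
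\end{proof}

\section{Twisted self-extensions}

We begin with a calculation in type $A_2$. For adjacent vertices $i,j$, let $L(ij)$ be the one-dimensional module whose only word is $ij$.

\begin{lem}\label{A2}
Let $i,j$ be adjacent vertices and let $a\geq1$.

1) The simple modules of weight $a(\alpha_i+\alpha_j)$ are $L_0,\dots,L_a$, where $L_t$ is a shift of $L(ij)^{\circ t}\circ L(ji)^{\circ(a-t)}$. We have
$$
\bigl(\eps_j(L_t),\ \eps_i(\he_jL_t),\ \eps_j(\he_i\he_jL_t)\bigr)=(t,\,a,\,a-t).
$$

2) If $|s-t|\geq2$, then $\Ext^1(L_t,L_s)=0$. If $|s-t|=1$, then $\Ext^1(L_t,L_s)$ is one-dimensional and lies in degree $1$.
\end{lem}

\begin{proof}
Write $R=R_{a(\alpha_i+\alpha_j)}$, $\bw_t=j^{a-t}i^aj^t$ and $1_t=1_{\bw_t}$.

1) Put $M_t=L(ij)^{\circ t}\circ L(ji)^{\circ(a-t)}$. Suppose that $\bw_s$ is a shuffle of $t$ words $ij$ and $a-t$ words $ji$. The letters $j$ of the former lie in the right-hand block of $\bw_s$, and those of the latter lie in the left-hand block. Thus $1_sM_t=0$ for $s\neq t$, and $\dim1_tM_t=(a-t)!\,a!\,t!$. By (K4), $M_t$ has exactly one composition factor $L_t$ not killed by $1_t$, and
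\begin{equation}\label{wordspace}
1_tL_t\cong L(j^{a-t})\boxtimes L(i^a)\boxtimes L(j^t).
\end{equation}
The modules $L_0,\dots,L_a$ are pairwise non-isomorphic, and by (K2) there are no other simple modules. Hence $M_t$ has no other composition factor. Its character gives $\eps_j(L_t)=t$, and the other two values follow because $\bw_t$ is a word of $L_t$.

2) By duality we may assume $s<t$. Let $\Psi\in1_{t-1}R1_t$ be the product of $a$ crossings which carries the first strand of the right-hand block to the left across all the $i$-strands. It has degree $a$. We claim that
\begin{equation}\label{factor}
1_sR1_t=(1_sR1_{t-1})\,\Psi\,(1_tR1_t).
\end{equation}
Let $w$ be a permutation taking $\bw_t$ to $\bw_s$. At least one strand goes from the right-hand block to the left-hand block. Among these strands, take the one that starts furthest to the left. It crosses every strand which starts to its left in the right-hand block, and it crosses every $i$-strand. So $w$ has a reduced expression in which these crossings are performed first. Now (\ref{factor}) follows from (K1).

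Let $0\to L_s\to E\to L_t\to0$ be an extension. If $\Psi$ acts as zero on $E$, then $1_sR1_tE=0$ by (\ref{factor}), and $R1_tE$ is a complement to $L_s$. This is always the case when $s\leq t-2$, because then $1_{t-1}E=0$.

Let $s=t-1$. The algebra $S=R_{(a-t)\alpha_j}\otimes R_{a\alpha_i}\otimes R_{(t-1)\alpha_j}$ acts on the strands other than the one carried by $\Psi$, and the defining relations show that it commutes with $\Psi$. So the action of $\Psi$ defines an injective linear map
$$
\Ext^1(L_t,L_{t-1})\hookrightarrow\Hom_S(1_tL_t,1_{t-1}L_{t-1}).
$$
By (\ref{wordspace}) and (K4) the target is one-dimensional, spanned by a map of degree $(a-t)+(t-1)=a-1$. An extension of degree $d$ gives a map of degree $a-d$. Hence $\Ext^1(L_t,L_{t-1})$ has dimension at most one and lies in degree $1$.

Finally $1_{t-1}R1_t\neq0$, so $L_t$ and $L_{t-1}$ are joined by a chain of non-split extensions of simple modules. Each step of the chain changes the index by at most one. Therefore $\Ext^1(L_t,L_{t-1})\neq0$.
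\end{proof}

\begin{prop}\label{recursion}
Let $\sigma$ be a symmetry and $J$ an orbit of $\sigma$. Let $D$ be a simple module with $D\not\cong D^\sigma$ and with $J$-decomposition $(N,L)$. There is a degree preserving injection
$$
\Ext^1(D,D^\sigma)\hookrightarrow\begin{cases}
\Ext^1(N,N^\sigma), &\text{if $L\cong L^\sigma$,}\\
\Ext^1(L,L^\sigma), &\text{if $N\cong N^\sigma$,}\\
0, &\text{otherwise.}
\end{cases}
$$
The first two cases exclude each other. If $\cha F=0$, the injection is bijective in degree $1$.
\end{prop}

\begin{proof}
Since $\sigma J=J$, the $J$-decomposition of $D^\sigma$ is $(N^\sigma,L^\sigma)$. In particular the first two cases cannot both occur. If $D$ and $D^\sigma$ have different weights, then both sides are zero. Otherwise Proposition \ref{reduction} applies, because $\sigma$ preserves height.
\end{proof}

\begin{cor}\label{noedge}
Suppose that no orbit of the symmetry $\sigma$ contains two adjacent vertices. Then $\Ext^1(D,D^\sigma)=0$ for every simple module $D$ with $D\not\cong D^\sigma$.
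\end{cor}

\begin{proof}
We use induction on the height of the weight of $D$. This weight is non-zero, so there is an orbit $J$ for which $D$ is not $J$-reduced. If $L\cong L^\sigma$, then $N\not\cong N^\sigma$ and the induction hypothesis applies to $N$. As $J$ contains no edge, (K2) shows that there is only one simple module of each weight in $Q_J^+$. So if $L\not\cong L^\sigma$, these two modules have different weights and $\Ext^1(L,L^\sigma)=0$.
\end{proof}

\section{The crystal of residue symbols}

In this section $e=2\ell+1\geq3$ is odd and $I=\Z/e\Z$. We extend every Mullineux symbol by columns with $a_k=r_k=0$. Mullineux's characterization of symbols (\cite{Mu}, see also \cite{BO}) can be written as follows. A finitely supported sequence of pairs $(a_k,r_k)_{k\geq1}$ of non-negative integers is the symbol of an $e$-regular partition, necessarily unique, if and only if
\begin{equation}\label{symbol}
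\epsilon_k\leq r_k-r_{k+1}\leq e-1+\epsilon_k\quad\text{and}\quad
\epsilon_k\leq r^*_k-r^*_{k+1}\leq e-1+\epsilon_k\qquad\text{for all }k\geq1 .
\end{equation}

Put $B=I\times I$. We call the elements of $B$ \emph{letters}, and finite sequences of letters \emph{paths}. Fix an integer $K\geq n$. An $e$-regular partition $\lam$ of size at most $n$ has the path
$$
b(\lam)=c_Kc_{K-1}\cdots c_1,\qquad c_k=(a_k-r_k,\,1-r_k)\in B .
$$

For $i\in I$, the \emph{$i$-signature} of a path is formed from left to right. It starts with one sign $+$ if $i=0$. A letter $(x,y)$ then contributes $-$ if $x=i$ or $+$ if $x=i-1$, followed by $-$ if $y=i$ or $+$ if $y=i+1$. Cancel adjacent pairs $+-$ as long as possible. Let $\eps_i$ be the number of surviving signs $-$. If $\eps_i>0$, the operator $\we_i$ changes the entry which produced the rightmost surviving $-$, by $x\mapsto x-1$ or by $y\mapsto y+1$. As before, $\he_i$ means $\we_i$ applied $\eps_i$ times. This is the tensor product rule for copies of the crystals of the natural module and its dual.

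\begin{thm}\text{(\cite[\S\S3--4]{BO})}\label{BO}
The number of normal $i$-nodes of $\lam$ is $\eps_i(b(\lam))$. If it is positive, then removing the good $i$-node from $\lam$ gives the partition with path $\we_ib(\lam)$.
\end{thm}

Define an involution $\tau$ of $B$ by
$$
\tau(x,y)=\begin{cases}(-y,-x), &\text{if $y\neq x+1$,}\\ (-x,1-x), &\text{if $y=x+1$,}\end{cases}
$$
and apply it to paths letter by letter. The formula for $r_k^*$ gives $b(\lam^M)=\tau b(\lam)$. The $i$-strings of $B$ with more than one element are
\begin{gather*}
(i-1,i+1)\to(i,i+1)\to(i,i),\\
(i-1,y)\to(i,y)\quad(y\neq i,i+1),\qquad (x,i+1)\to(x,i)\quad(x\neq i-1,i).
\end{gather*}
The map $\tau$ carries them to the $(-i)$-strings. Hence $\tau\we_i=\we_{-i}\tau$ on paths.

The letters fixed by $\tau$ are $(0,1)$ and the letters $(x,-x)$ with $x\neq\ell$. We call
$$
s_+=(\ell,\ell+1),\qquad s_-=(\ell+1,\ell+2)
$$
the \emph{special} letters. They are interchanged by $\tau$. Let $W$ be the set of paths in which one letter is special and all the others are fixed.

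\begin{lem}\label{translate}
An $e$-regular partition $\lam$ is almost self-Mullineux if and only if $b(\lam)\in W$.
\end{lem}

\begin{proof}
All congruences are modulo $e$. Put $d_k=r_k-r_k^*$. If (\ref{almost}) holds, then $c_k$ is fixed for $k\neq t$. Also $a_t\equiv0$ and $2r_t\equiv\pm1$, so $c_t$ is special.

Conversely let $b(\lam)\in W$. Replacing $\lam$ by $\lam^M$ if necessary, we may assume $c_t=s_+$. Then $\epsilon_t=0$, $r_t\equiv\ell+1$ and $r_t^*\equiv\ell$. For $k\neq t$ the list of fixed letters shows that $d_k\equiv0$, that $r_k\not\equiv\ell+1$, and that $r_k\equiv0$ if $\epsilon_k=0$.

By (\ref{symbol}) we have $|d_k-d_{k+1}|\leq e-1$. Thus $d_k=0$ for $k>t$, and $d_t\in\{1,1-e\}$. The value $1-e$ would force $r_{t+1}=r_t\equiv\ell+1$, so $d_t=1$. If $t>1$, then $d_{t-1}\in\{0,e\}$. The value $e$ would force $r^*_{t-1}-r^*_t=\epsilon_{t-1}$, hence $r_{t-1}\equiv\ell+\epsilon_{t-1}$. This is impossible for either value of $\epsilon_{t-1}$. So $d_{t-1}=0$, and then $d_k=0$ for all $k<t$.
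\end{proof}

Fix an orbit $J=\{j,-j\}$. Its type is $A_1$, $A_1\times A_1$ or $A_2$, and type $A_2$ occurs only for $J=\{\ell,\ell+1\}$. For a path $b$, put
$$
b^J=\he_j\he_{-j}\he_jb,\qquad \st_j(b)=\bigl(\eps_j(b),\,\eps_{-j}(\he_jb),\,\eps_j(\he_{-j}\he_jb)\bigr).
$$
By the string parametrization of crystals of these finite types, $b^J$ is the highest weight element of the $J$-component of $b$. In particular it does not depend on the choice of $j\in J$. The path $b$ is determined by $b^J$ and $\st_j(b)$.

\begin{dfn}
The path $b$ is \emph{$J$-symmetric} if $\st_j(b)=\st_{-j}(b)$. It is \emph{almost $J$-symmetric} if $J=\{\ell,\ell+1\}$ and $\st_j(b)=(c+1,2c+1,c)$ for some $j\in J$ and some $c\geq0$.
\end{dfn}

Let $\theta$ be any bijection on paths with $\theta\we_j=\we_{-j}\theta$ for $j\in J$. Then $(\theta b)^J=\theta(b^J)$ and $\st_j(\theta b)=\st_{-j}(b)$. Consequently
\begin{equation}\label{principle}
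\theta b=b\iff\theta(b^J)=b^J\ \text{ and $b$ is $J$-symmetric.}
\end{equation}

\begin{prop}\label{comb}
A path $b$ lies in $W$ if and only if one of the following holds:

a) $b^J\in W$ and $b$ is $J$-symmetric;

b) $b^J$ is fixed by $\tau$ and $b$ is almost $J$-symmetric.
\end{prop}

\begin{proof}
After cancellation, $s_+$ contributes $-+$ to the $\ell$-signature and nothing to any other signature. The same holds for $s_-$ with $\ell+1$ in place of $\ell$.

Suppose first that $J\neq\{\ell,\ell+1\}$. Then each special letter is a whole $J$-component of $B$, so $b$ and $b^J$ have the same number of special letters. Let $\theta$ fix $s_+$ and $s_-$ and agree with $\tau$ on all other letters. It satisfies the hypothesis of (\ref{principle}), and $W$ is the set of $\theta$-fixed paths with exactly one special letter. So $b\in W$ is equivalent to a).

From now on $J=\{\ell,\ell+1\}$. Let $\rho$ be the highest root of this copy of $A_2$. The special letters are the two elements of weight zero in a $J$-component $C$ of $B$ which is isomorphic to the crystal of the adjoint module. The highest and lowest weight elements of $C$ are the fixed letters
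$$
h=(\ell-1,\ell+2),\qquad l=(\ell+1,\ell).
$$
To each of the two signatures, $h$ contributes $+$ and $l$ contributes $-$. Every other fixed letter contributes nothing after cancellation.

Call a consecutive subpath \emph{inert} if its signs cancel completely in both signatures. The crystal operators for $J$ never change an inert subpath, so deleting it gives an isomorphism of $J$-components. Fixed letters other than $h,l$ are inert, and so is $hl$. Deleting these repeatedly turns a path $b\in W$ into
\begin{equation}\label{reduced}
l^{c}\,h^{u}\,s\,l^{v}\,h^{d},\qquad\text{with $s$ special and }c,u,v,d\geq0 .
\end{equation}

\smallskip
\emph{Step 1. If $(u,v)\neq(0,0)$, then $b$ is $J$-symmetric, and every $J$-symmetric element of its $J$-component lies in $W$.}

We construct an isomorphism $\phi$ from the $J$-component of $b$ to a $J$-component of shorter paths, with two properties: $\phi(b)$ is $\tau$-fixed, and every element with $\tau$-fixed image lies in $W$. If $u,v>0$, we also delete the inert subpath $hsl$, and both properties are clear.

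Suppose that exactly one of $u,v$ is positive. For a special letter $s$, the element $hs$ of $C\otimes C$ is highest of weight $\rho$, and $sl$ is lowest of weight $-\rho$. So each lies in a component $C'\cong C$. The highest element of any such $C'$ has left factor $h$, and hence a right factor of weight zero. Thus it is $hs'$ with $s'$ special. Likewise the lowest element of $C'$ is $s''l$ with $s''$ special. Apply the isomorphism $C'\cong C$ to the subpath $hs$ or $sl$ of (\ref{reduced}). The only fixed letters in $C$ are $h$ and $l$, so the resulting map $\phi$ has both properties.

By (\ref{principle}) for $\tau$, the path $\phi(b)$ is $J$-symmetric and $\phi(b)^J$ is fixed. By (\ref{principle}) again, every $J$-symmetric element of the component of $\phi(b)$ is fixed. Step 1 follows, since $\phi$ preserves $\st_j$ and $\st_{-j}$.

\smallskip
\emph{Step 2. Let $b'=l^csh^d$, where $s$ contributes to the $j$-signature. Then $(b')^J=h^{c+1+d}$ and $\st_j(b')=(c+1,2c+1,c)$.}

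The $j$-signature of $b'$ is $-^{c+1}+^{d+1}$, so $\he_jb'=(\we_jl)^c(\we_js)h^d$. The $(-j)$-signature of this path is $-^{2c+1}+^d$, so $\he_{-j}\he_jb'=(\we_{-j}^{\,2}\we_jl)^ch^{d+1}$. The $j$-signature of this last path is $-^c+^{d+1}$, and $\he_j$ takes it to $h^{c+1+d}$.

\smallskip
Now let $b\in W$. If $(u,v)\neq(0,0)$, then a) holds by Step 1, because $b^J$ is $J$-symmetric. If $u=v=0$, then b) holds by Step 2.

Conversely, assume a). A path $l^csh^d$ is never of highest weight. So Step 1 applies to $b^J$ and shows that $b\in W$.

Finally assume b), with $\st_j(b)=(c+1,2c+1,c)$. The fixed highest weight path $b^J$ is turned by our deletions into $h^g$ for some $g$. The weight of $b$ is $(g-2c-1)\rho$, and the lowest weight of its component is $-g\rho$. Hence $c+1\leq g$. Choose $s$ as in Step 2, and put the deleted fixed letters back into $l^csh^{g-c-1}$. This gives an element of $W$ with the same highest weight element and the same $\st_j$ as $b$. It is therefore equal to $b$.
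\end{proof}

\section{Self-extensions for $\HA_n$ and in type $G(r,m,n)$}

We return to the assumptions of the Introduction, so $\cha F\neq2$, $n\geq2$, and $e\geq3$ may be even or odd. Take the cyclic quiver on $I=\Z/e\Z$, and write $\tau$ also for its symmetry $i\mapsto-i$.

By \cite{BK} and \cite{Rou}, $\HH_n$ is isomorphic to the direct sum of the algebras $R_\beta^{\{0\}}$ with $\beta$ of height $n$. The word spaces are the generalized eigenspaces of the Jucys--Murphy elements. Twisting by $\#$ negates all residues, so $(D^\lam)^\#\cong(D^\lam)^\tau$ by (K2). The modular branching rules (\cite{Kl}, \cite{Br}) say that $\eps_i(D^\lam)$ is the number of normal $i$-nodes of $\lam$, and that $\we_i$ acts on the $D^\lam$ by removing the good $i$-node.

\begin{prop}\label{twisted}
Let $\lam$ be an $e$-regular partition with $\lam\neq\lam^M$, and put $X(\lam)=\Ext^1(D^\lam,(D^\lam)^\tau)$.

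1) If $X(\lam)\neq0$, then $\lam$ is almost self-Mullineux, and $X(\lam)$ is one-dimensional and lies in degree $1$.

2) If $\lam$ is almost self-Mullineux and $\cha F=0$, then $X(\lam)\neq0$.

3) If $\lam$ is almost self-Mullineux and $\dim D^\lam=\dim D^\lam_\C$, then $X(\lam)\neq0$.
\end{prop}

\begin{proof}
Suppose that $e$ is even. Then $i$ and $-i$ are never adjacent, so $X(\lam)=0$ by Corollary \ref{noedge}. Also no partition satisfies (\ref{almost}), since it would make $a_t=2r_t\pm1$ a multiple of $e$. So assume that $e$ is odd.

We prove 1) and 2) by induction on $|\lam|$. Choose an orbit $J=\{j,-j\}$ for which $D^\lam$ is not $J$-reduced. Let $(N,L)$ be the $J$-decomposition of $D^\lam$, and put $b=b(\lam)$. Define $\st_j$ on simple modules by the same formula as on paths. By Lemma \ref{compatible} and Theorem \ref{BO}, we have $N=D^\mu$ with $b(\mu)=b^J$ and $|\mu|<|\lam|$. Moreover $\st_{j}(L)=\st_{j}(b)$ and $\st_j(L^\tau)=\st_{-j}(b)$. The operator $\he_j\he_{-j}\he_j$ takes both $L$ and $L^\tau$ to the module of weight zero, so each is determined by its $\st_j$. Hence:
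\begin{itemize}
\item $L\cong L^\tau$ if and only if $b$ is $J$-symmetric;
\item $N\cong N^\tau$ if and only if $b^J$ is fixed by $\tau$.
\end{itemize}

Next suppose that $L\not\cong L^\tau$ and $\Ext^1(L,L^\tau)\neq0$. Then $L$ and $L^\tau$ are distinct simple modules of the same weight. So $J$ has type $A_2$ and $L$ is one of the modules $L_t$ of Lemma \ref{A2}. Comparing characters gives $L_t^\tau\cong L_{a-t}$. By that lemma $|2t-a|=1$, which means that $b$ is almost $J$-symmetric. Conversely, if $b$ is almost $J$-symmetric, then $L$ has weight $(2c+1)(\alpha_j+\alpha_{-j})$ and $L=L_{c+1}$ for a suitable $j\in J$. In that case $L\not\cong L^\tau$, and $\Ext^1(L,L^\tau)$ is one-dimensional and lies in degree $1$.

Proposition \ref{recursion} therefore gives a degree preserving injection
$$
X(\lam)\hookrightarrow\begin{cases}
X(\mu), &\text{if $b$ is $J$-symmetric (and then $\mu\neq\mu^M$),}\\
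F\text{ in degree }1, &\text{if $b^J$ is fixed and $b$ is almost $J$-symmetric,}\\
0, &\text{otherwise.}
\end{cases}
$$
It is bijective in degree $1$ when $\cha F=0$. Now 1) and 2) follow from the induction hypothesis, Proposition \ref{comb} and Lemma \ref{translate}.

For 3), choose a graded $\Z$-form $Y^\lam$ of $D^\lam_\C$, as a module over the quiver Hecke algebra over $\Z$. We first check, by induction on the size of an arbitrary $e$-regular $\lam$, that $D^\lam$ is a composition factor of $Y^\lam\otimes F$. Choose $i$ with $a=\eps_i(D^\lam)>0$, and write $\he_iD^\lam=D^\nu$. Both $a$ and $\nu$ are independent of the field. Comparing characters, we see that no word of $Y^\lam\otimes F$ ends in $i^{a+1}$, and that $D^\nu\boxtimes L(i^a)$ is a composition factor of $\res_{a\alpha_i}(Y^\lam\otimes F)$. So some composition factor $Z$ has $\eps_i(Z)=a$ and $\he_iZ\cong D^\nu$, and thus $Z\cong D^\lam$.

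Under the hypothesis of 3) it follows that $Y^\lam\otimes F\cong D^\lam$. Take a resolution $P_\bullet$ of $Y^\lam$ by finitely generated free modules over the integral quiver Hecke algebra. Then $\Hom(P_\bullet,(Y^\lam)^\tau)$ is a complex of finitely generated free abelian groups. After tensoring with $F$ or with $\C$, its first cohomology is $X(\lam)$ for that field. Its dimension over $F$ is at least its dimension over $\C$, which is positive by 2).
\end{proof}

\begin{thm}\label{mainA}
Let $\lam$ be an $e$-regular partition of $n$.

1) If $\lam$ is not almost self-Mullineux, then $\Ext^1_{\HA_n}(S,S)=0$ for every simple $\HA_n$-submodule $S$ of $D^\lam$. In particular, if $e$ is even then no simple $\HA_n$-module has a non-split self-extension.

2) If $\lam$ is almost self-Mullineux, then $\dim\Ext^1_{\HA_n}(E^\lam,E^\lam)\leq1$. Equality holds if $\cha F=0$, and more generally whenever $\dim D^\lam=\dim D^\lam_\C$.
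\end{thm}

\begin{proof}
The element $u=(2T_1-q+1)/(q+1)$ satisfies $u^2=1$ and $u^\#=-u$. So Lemma \ref{clifford} applies with $m=2$, and
$$
\Ext^1_{\HA_n}(D^\lam,D^\lam)\cong\Ext^1_{\HH_n}(D^\lam,D^\lam)\oplus\Ext^1_{\HH_n}(D^{\lam^M},D^\lam).
$$
By Theorem \ref{BSW} the first summand is zero, and so is the second when $\lam=\lam^M$. If $\lam\neq\lam^M$, then Lemma \ref{clifford} with $c=0$ shows that $E^\lam$ is simple. In this case the second summand is $X(\lam)$, by Lemma \ref{cyclotomic} and duality. Now apply Proposition \ref{twisted}.
\end{proof}

The enumeration below rests on a case of Bessenrodt's refinement \cite{Be} of the Andrews--Olsson identity \cite{AO}. We give the argument for the case that we need.

\begin{cor}\label{count}
Let $\nu_e(n)$ be the number of partitions of $n$ into distinct odd parts, exactly one of which is divisible by $e$. At most $\nu_e(n)$ simple $\HA_n$-modules have a non-split self-extension. If $\cha F=0$, there are exactly $\nu_e(n)$ of them.
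\end{cor}

\begin{proof}
Both numbers are zero when $e$ is even, so let $e$ be odd. We have $E^\lam\cong E^\mu$ if and only if $\mu\in\{\lam,\lam^M\}$. So we must count the pairs $\{\lam,\lam^M\}$ satisfying (\ref{almost}).

Such a pair is determined by its sequence $a=(a_k)$. Here $a_t$ is an odd multiple of $e$. Every other $a_k$ is either a multiple of $2e$, or is odd and not divisible by $e$. For such sequences (\ref{symbol}) is equivalent to
\begin{equation}\label{gaps}
1\leq a_k-a_{k+1}\leq2e\ \text{ if $a_k$ is odd},\qquad 0\leq a_k-a_{k+1}\leq2e-1\ \text{ if $a_k$ is even}.
\end{equation}
If $t\notin\{k,k+1\}$, this follows from $a_k=2r_k-\epsilon_k$ and $a_{k+1}=2r_{k+1}-\epsilon_{k+1}$. Suppose $t\in\{k,k+1\}$. If the other term is odd, then (\ref{symbol}) says $2\leq a_k-a_{k+1}\leq2e-2$, and the difference is even and not divisible by $2e$. If the other term is even, then (\ref{symbol}) says $1\leq a_k-a_{k+1}\leq2e-3$, and the difference is congruent to $e$ modulo $2e$. In both cases this agrees with (\ref{gaps}).

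Let $\mathcal U$ be the set of partitions whose even parts are multiples of $2e$, whose odd parts are distinct, and which have exactly one odd part divisible by $e$. Reducing successive differences modulo $2e$ writes each element of $\mathcal U$ uniquely as $a+2e\pi$. Here $a$ is a sequence as above satisfying (\ref{gaps}), and $\pi$ is an arbitrary partition. Every such sum lies in $\mathcal U$. Let $G(z)$ be the generating function of the sequences $a$. Separating the odd and even parts of the elements of $\mathcal U$ gives
$$
G(z)\prod_{k\geq1}(1-z^{2ek})^{-1}=\Bigl(\sum_n\nu_e(n)z^n\Bigr)\prod_{k\geq1}(1-z^{2ek})^{-1}.
$$
So there are $\nu_e(n)$ pairs, and Theorem \ref{mainA} finishes the proof.
\end{proof}

\begin{exmp}
Let $e=3$ and $n=9$. The partitions $9$ and $5+3+1$ give $\nu_3(9)=2$. The two pairs of almost self-Mullineux partitions, with their symbols, are
$$
(6,2,1):\begin{pmatrix}6&3\\3&1\end{pmatrix},\quad
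(5,2,2):\begin{pmatrix}6&3\\3&2\end{pmatrix};\qquad
(7,1,1):\begin{pmatrix}5&3&1\\3&1&1\end{pmatrix},\quad
(4,3,2):\begin{pmatrix}5&3&1\\3&2&1\end{pmatrix}.
$$
\end{exmp}

\medskip

We now turn to type $G(r,m,n)$, where $m\mid r$ and $n\geq2$. Let $F$ be any algebraically closed field containing a primitive $m$th root of unity $\xi$. Let $q,Q_1,\dots,Q_r\in F^\times$, where the multiset $\{Q_1,\dots,Q_r\}$ is stable under multiplication by $\xi$. The Ariki--Koike algebra $\HH_{r,n}$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
$$
(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad(T_k-q)(T_k+1)=0\quad(k\geq1).
$$
It has an automorphism $\sigma$ with $\sigma(T_0)=\xi T_0$ and $\sigma(T_k)=T_k$ for $k\geq1$. The fixed subalgebra $\HH_{r,m,n}$ is the Hecke algebra of type $G(r,m,n)$ (\cite{Ar}, \cite{Ros}).

\begin{thm}\label{mainB}
1) Suppose that $q\neq-1$, that $q^m\neq1$, and that $Q_1,\dots,Q_r$ are distinct. Then $\Ext^1_{\HH_{r,m,n}}(S,S)=0$ for every simple $\HH_{r,m,n}$-module $S$.

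2) If $q=-1$, or if two of the $Q_k$ coincide, then some one-dimensional $\HH_{r,m,n}$-module has a non-split self-extension.
\end{thm}

\begin{proof}
1) By Lemma \ref{clifford} it suffices to show that $\Ext^1_{\HH_{r,n}}(D,D^{\sigma^k})=0$ for every simple $\HH_{r,n}$-module $D$ and every $k$. Let $I=\{q^cQ_l\mid c\in\Z,\ 1\leq l\leq r\}$, with arrows $i\to qi$. Since $q\neq\pm1$, this quiver satisfies the assumptions of Section 2. Put $\Lam=\{Q_1,\dots,Q_r\}$. By \cite{BK}, \cite{Rou} and \cite{Ros}, $\HH_{r,n}$ is the direct sum of the algebras $R^\Lam_\beta$ with $\beta$ of height $n$. The word spaces are again the generalized eigenspaces of the Jucys--Murphy elements.

Suppose $D\not\cong D^{\sigma^k}$. The automorphism $\sigma^k$ multiplies each Jucys--Murphy element by $\xi^k$. By (K2), $D^{\sigma^k}$ is the twist of $D$ by the symmetry $i\mapsto\xi^ki$. No orbit of this symmetry contains an edge, because $q$ is not a power of $\xi$. So Corollary \ref{noedge} gives the vanishing.

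Suppose $D\cong D^{\sigma^k}$. By \cite{DM}, $\HH_{r,n}$ is Morita equivalent to a direct sum of tensor products of Ariki--Koike algebras, one for each $q$-orbit of the parameters. The K\"unneth formula reduces us to a single orbit. If $q$ has finite order, Theorem \ref{BSW} applies. If $q$ has infinite order, then each $R^\Lam_\beta$ is isomorphic to an algebra of the same form for a sufficiently long cycle, so Theorem \ref{BSW} applies again.

2) Define an action of $\HH_{r,n}$ on $F[z]/(z^2)$ as follows. If $q=-1$, let $T_0$ act by $Q_1$ and the other generators by $-1+z$. If $Q_1=Q_2$, let $T_0$ act by $Q_1+z$ and the other generators by $q$. In each case we get a non-split self-extension of a one-dimensional module $D$. Then $\Ext^1_{\HH_{r,m,n}}(D,D)\neq0$ by Lemma \ref{clifford}.
\end{proof}

Taking $r=m=2$ and $(Q_1,Q_2)=(1,-1)$ gives the following.

\begin{cor}
Suppose that $\cha F\neq2$ and $q\neq1$. The Iwahori--Hecke algebra of type $D_n$ has a simple module with a non-split self-extension if and only if $q=-1$.
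\end{cor}

Two cases are left undecided. The first is that of an almost self-Mullineux $\lam$ with $\dim D^\lam<\dim D^\lam_\C$. There the space of self-extensions of $E^\lam$ has dimension $0$ or $1$, but Lemma \ref{positive} fails in positive characteristic, and we do not control the term $\Ext^1(K,D')$ in the proof of Proposition \ref{reduction}. The second is type $G(r,m,n)$ with distinct parameters, $q\neq-1$ and $q^m=1$, to which Corollary \ref{noedge} does not apply.

\end{document}
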